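\documentclass[reqno,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=red,citecolor=red]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short construction of a doubling Loewner non-quasisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Romney's theorem that a doubling, linearly locally connected, Loewner metric $2$-sphere of finite Hausdorff $2$-measure need not be a quasisphere. Our example is a metric on $\R^2\cup\{\infty\}$ that is given, up to a bounded factor, by an explicit formula.
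\end{abstract}

\maketitle

\section{Introduction}

Every Riemannian $2$-sphere is conformally equivalent to the round one. For metric spaces, the corresponding problem is to recognize the \textit{quasispheres}, that is, the quasisymmetric images of the round sphere $\mathbb{S}^2$. Bonk and Kleiner \cite{BK:02} solved it for Ahlfors $2$-regular spaces, in which balls of radius $r$ less than the diameter have area (Hausdorff $2$-measure) comparable to $r^2$.

\begin{thm}[Bonk--Kleiner]
Among Ahlfors $2$-regular metric spheres, the quasispheres are exactly the linearly locally connected ones.
\end{thm}

Every quasisphere is doubling and linearly locally connected. Ntalampekos \cite{Nta:25} proved that quasispheres of finite area are also Loewner. He showed that these conditions are sufficient for spheres that are reciprocal in the sense of Rajala \cite{Raj:17}, and he asked about the general case \cite[Question 1.6]{Nta:25}.

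\begin{ques}
Must a doubling, linearly locally connected, Loewner metric sphere of finite area be a quasisphere?
\end{ques}

Romney \cite{Rom:26} recently showed that the answer is no. The purpose of this note is to give a simpler proof of his result.

\begin{thm}[Romney]\label{thm:main}
There is a doubling, linearly locally connected, Loewner metric sphere $X$ that has finite Hausdorff $2$-measure and is not a quasisphere.
\end{thm}

The proof in \cite{Rom:26} begins with a non-quasisphere assembled from slit carpets and pillowcases, relying on work of Merenkov--Wildrick \cite{MW:13} and Hakobyan--Li \cite{HL:23}. Most of each pillowcase is then collapsed by one of the singular quasisymmetric mappings of \cite{Rom:19}. The Loewner property is verified by a case analysis of path families running over and around the pillowcases.

We keep Romney's idea of producing modulus by collapsing the metric on a large set, but we work in a single planar chart. We start with a metric on $\R^2$ that is Euclidean at small scales. At large scales it is \textit{Rickman's rug}, the product of a snowflaked line and a line, which is a classical obstruction to quasisymmetric parametrization (see \cite{Tuk:81}). We multiply this metric by a weight depending on location and scale. The weight brings $\infty$ to finite distance, and at small scales it tends to zero almost everywhere outside a set $U$, on which it is eventually $1$. The main point is that $U$ has \textit{finite Lebesgue measure}. Because of this, the modulus between any two continua of Euclidean diameter at least $1$ is bounded below, wherever they lie. The large-scale geometry therefore plays no part in the Loewner property, which follows from Fubini's theorem and three line segments. The estimate that bounds the measure of $U$ also bounds the area of $X$.

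Our weights are a variant of those in \cite{Rom:19}. The ideas of raising the weight near the boundary of each square, lowering it in the middle, and halting the process to keep the area finite come from that paper. We need none of its results: in place of a limit of length metrics we use an infimum over chains, as is common in work on conformal dimension (see \cite{Car:13}), and we bound this infimum below with a Cantor staircase. The treatment of $\infty$ is modeled on the sphericalization in \cite{BK:02b}. Beyond basic measure theory and topology, the only theorem we use is the classical fact that quasiconformal homeomorphisms of the plane are quasisymmetric. Romney's example is built from length metrics. This is not part of Theorem \ref{thm:main}, and we do not claim it for our example.

Section \ref{sec:background} fixes terminology. We construct $X$ in Section \ref{sec:construction} and verify its properties in Section \ref{sec:properties}.

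\section{Background}\label{sec:background}

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\simeq b$ if $a\lesssim b\lesssim a$. On $\R^2$, we let $|\cdot|$ be the maximum norm and $\|\cdot\|$ the Euclidean norm. Squares and rectangles have sides parallel to the axes. Lebesgue measure in dimension $m$ is denoted by $\mathcal{L}^m$. In a metric space $(X,d)$, open balls are denoted by $B_d(x,r)$ and Hausdorff $2$-measure by $\mathcal{H}^2$. We call $X$ a \textit{metric sphere} if it is homeomorphic to $\mathbb{S}^2$.

\begin{defi}
A homeomorphism $f\colon (X,d)\to (Y,d')$ is \textit{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$, the inequality $d(x,y)\le t\,d(x,z)$ always implies $d'(f(x),f(y))\le\eta(t)\,d'(f(x),f(z))$.
\end{defi}

The inverse of such a map is again quasisymmetric. For the following classical theorem, see \cite[Theorem 34.1]{Vai:71} and \cite[Theorem 11.14]{Hei:01}, or \cite[Section 4]{HK:98}.

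\begin{thm}\label{thm:qc}
A homeomorphism $g\colon\R^2\to\R^2$ is quasisymmetric if
\[\sup_{x\in\R^2}\ \limsup_{r\to0}\ \frac{\max_{\|y-x\|=r}\|g(y)-g(x)\|}{\min_{\|y-x\|=r}\|g(y)-g(x)\|}<\infty.\]
\end{thm}

\begin{defi}
The space $X$ is \textit{doubling} if each ball is covered by a uniformly bounded number of balls of half the radius. It is \textit{linearly locally connected} if there is $\lambda\ge1$ such that, for all $x$ and $r$, any two points of $B_d(x,r)$ lie in a continuum in $B_d(x,\lambda r)$, and any two points of $X\setminus B_d(x,r)$ lie in a continuum in $X\setminus B_d(x,r/\lambda)$.
\end{defi}

For $E,F\subset X$, let $\Gamma(E,F)$ be the family of paths from $E$ to $F$. A Borel function $\rho\colon X\to[0,\infty]$ is \textit{admissible} for this family if $\int_\gamma\rho\,ds\ge1$ for each of its locally rectifiable members $\gamma$. The \textit{modulus} $\Mod\Gamma(E,F)$ is the infimum of $\int_X\rho^2\,d\mathcal{H}^2$ over admissible $\rho$.

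\begin{defi}[\cite{HK:98}]
The space $X$ is \textit{Loewner} if, for some decreasing $\varphi\colon(0,\infty)\to(0,\infty)$, we have $\Mod\Gamma(E,F)\ge\varphi(t)$ whenever $E,F$ are disjoint nondegenerate continua with
\begin{equation}\label{eq:reldist}
d(E,F)\le t\min\{\diam_d E,\diam_d F\}.
\end{equation}
\end{defi}

\section{A weighted rug sphere}\label{sec:construction}

\subsection{The underlying rug}

Define a metric on $\R^2$ by
\[\delta(x,y)=\max\bigl\{\min\{|x_1-y_1|,|x_1-y_1|^{1/2}\},\ |x_2-y_2|\bigr\}.\]
We have $\delta(x,y)\le|x-y|$, with equality if $\delta(x,y)\le1$. The ball $B_\delta(x,r)$ is a rectangle of width $2\max\{r,r^2\}$ and height $2r$, so $\delta$ is doubling. Set
\[R(x)=1+\tfrac12\delta(x,0).\]
This function is $\frac12$-Lipschitz for $\delta$, and hence
\begin{equation}\label{eq:R}
\tfrac12R(x)\le R(y)\le\tfrac32R(x)\qquad\text{if }\delta(x,y)\le R(x).
\end{equation}

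\subsection{The weights}

For $n\ge0$, a \textit{level $n$ interval} is one of the form $[j64^{-n},(j+1)64^{-n})$ with $j\in\mathbb{Z}$, and a \textit{level $n$ square} is a product of two such intervals. A square of level $n\ge1$ is \textit{outer} if its closure meets the boundary of its parent, the level $n-1$ square containing it. Thus $x$ lies in an outer square of level $n$ exactly when the $n$-th digit of $x_1$ or of $x_2$ belongs to $\{0,63\}$. Here the $n$-th digit of $u\in\R$ is $\lfloor64^nu\rfloor$ modulo $64$. The outer squares occupy the fraction $1-(62/64)^2<1/16$ of their parent.

We define integer-valued functions $h_n\ge0$ on $\R^2$, with $h_n$ constant on level $n$ squares. On the level $0$ square with lower left corner $v$, let $h_0=\lfloor\log_2R(v)\rfloor$. By \eqref{eq:R},
\begin{equation}\label{eq:h0}
2^{h_0(x)}\simeq R(x).
\end{equation}
Inductively, let
\[h_{n+1}(x)=\begin{cases}
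0&\text{if }h_n(x)=0,\\
h_n(x)-1&\text{if }h_n(x)>0\text{ and $x$ lies in an outer square of level }n+1,\\
h_n(x)+1&\text{otherwise.}
\end{cases}\]
The weight at scale $64^{-n}$ will be $32^{-h_n}$. The base $32$ is chosen so that, until the process halts, an outer square has half the weighted size of its parent. The set where the process halts is
\[U=\{x\in\R^2: h_n(x)=0\text{ for some }n\}.\]

\begin{lemm}\label{lemm:neighbors}
If $|x-y|\le64^{-n}$, then $|h_n(x)-h_n(y)|\le2$.
\end{lemm}

\begin{proof}
We show by induction that the values of $h_n$ on two level $n$ squares with intersecting closures differ by at most $2$. For $n=0$ this follows from \eqref{eq:R}. Let $n\ge1$. If the squares have the same parent, both values are within $1$ of the value of $h_{n-1}$ on it. Otherwise both squares are outer, so $h_n=\max\{h_{n-1}-1,0\}$ on both, and we apply the inductive hypothesis to the parents.
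\end{proof}

\begin{lemm}\label{lemm:U}
The integrals $A_n=\int_{\R^2}10^{-h_n}\,d\mathcal{L}^2$ satisfy $A_n\le A_0<\infty$. Moreover, $\mathcal{L}^2(U)\le A_0$, and $h_n\to\infty$ almost everywhere on $\R^2\setminus U$.
\end{lemm}

\begin{proof}
By \eqref{eq:h0}, the set $\{h_0=k\}$ lies in a $\delta$-ball of radius $\simeq2^k$, so it has measure $\lesssim8^k$. Hence $A_0<\infty$. On a level $n$ square where $h_n>0$, the mean of $10^{-h_{n+1}}$ is at most $(\frac{10}{16}+\frac1{10})10^{-h_n}\le\frac34\,10^{-h_n}$. Therefore
\[A_{n+1}\le A_n-\frac14\int_{\{h_n>0\}}10^{-h_n}\,d\mathcal{L}^2.\]
Thus $A_n\le A_0$, and the sets $\{h_n=0\}$, which increase to $U$, have measure at most $A_0$. Summing over $n$ gives $\int_{\R^2\setminus U}\sum_n10^{-h_n}\,d\mathcal{L}^2\le4A_0$, which proves the last claim.
\end{proof}

For $0<r\le1$, let $n(r)$ be the integer with $64^{-n(r)-1}<r\le64^{-n(r)}$. For $1<r\le\infty$, let $n(r)=0$. The intended size of the rectangle $B_\delta(x,r)$ is
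\[s(x,r)=\min\{r,R(x)\}\cdot32^{-h_{n(r)}(x)}.\]

\begin{lemm}\label{lemm:s}
Let $x,y\in\R^2$.
\begin{enumerate}
\item If $0<r\le r'\le2R(x)$, then $(r/r')^2\lesssim s(x,r)/s(x,r')\lesssim(r/r')^{1/6}$.
\item If $r\ge R(x)$, then $s(x,r)=s(x,\infty)\simeq R(x)^{-4}$.
\item If $0<r\le r'\le\infty$, then $s(x,r)\lesssim s(x,r')$.
\item If $\delta(x,y)\le r\le R(x)$, then $s(y,r)\simeq s(x,r)$.
\end{enumerate}
\end{lemm}

\begin{proof}
For (1), put $k=n(r)-n(r')$. Then $|h_{n(r)}(x)-h_{n(r')}(x)|\le k$ and $64^k\le64r'/r$, so $32^k\le32(r'/r)^{5/6}$. This gives both bounds. Part (2) follows from \eqref{eq:h0}, and (3) follows from (1) and (2). Part (4) follows from Lemma \ref{lemm:neighbors} if $r\le1$, and from \eqref{eq:R} and \eqref{eq:h0} if $r>1$.
\end{proof}

\subsection{The metric}

Let $X=\R^2\cup\{\infty\}$. We set $R(\infty)=\infty$, $s(\infty,\cdot)=0$, and $\delta(x,\infty)=\delta(\infty,x)=\infty$ for $x\in\R^2$. For distinct $x,y\in X$, define
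\[q(x,y)=s(x,\delta(x,y))+s(y,\delta(x,y)),\qquad d(x,y)=\inf\sum_{i=0}^{m-1}q(z_i,z_{i+1}),\]
where the infimum is over all finite chains $x=z_0,\dots,z_m=y$ of distinct points of $X$. With $d(x,x)=0$, the function $d$ is symmetric and satisfies the triangle inequality. The next proposition shows that it is a metric.

\begin{prop}\label{prop:metric}
For all distinct $x,y\in X$ we have $d(x,y)\simeq q(x,y)$.
\end{prop}

\begin{proof}
Clearly $d\le q$. By symmetry and Lemma \ref{lemm:s}(2), it suffices to prove that $d(x,y)\gtrsim s(x,r)$, where $x\in\R^2$ and $r=\min\{\delta(x,y),R(x)\}$. Take a chain from $x$ to $y$ and cut it off at the first point $z_m$ with $\delta(x,z_m)\ge r$. Writing $t_i=\delta(z_i,z_{i+1})$, we will show that
\[\sum_{i<m}s(z_i,t_i)\gtrsim s(x,r).\]
If some $t_i\ge r$, this follows from Lemma \ref{lemm:s}(3) and (4). So assume that all $t_i<r$. In particular, $z_m\ne\infty$. By \eqref{eq:R},
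\begin{equation}\label{eq:szi}
s(z_i,t)\simeq t\cdot32^{-h_{n(t)}(z_i)}\qquad\text{for }i<m\text{ and }0<t\le r.
\end{equation}
Set $n=n(r)+2$, $\ell=64^{-n}$ and $H=2+\max_{i<m}h_n(z_i)$. Then $\ell\le r/64$. Also $32^{-H}r\simeq s(x,r)$, by \eqref{eq:szi} and Lemma \ref{lemm:s}(4).

Let $K\subset\R$ be the set of numbers whose digits in positions $n+1,\dots,n+H$ all belong to $\{0,63\}$. Define the staircase function $\psi$ and the map $\Psi\colon\R^2\to\R^2$ by
\[\psi(u)=\int_0^u32^H\chi_K\,d\mathcal{L}^1,\qquad\Psi(u,v)=(\psi(u),\psi(v)).\]
For $k\ge0$, the mean of $32^H\chi_K$ on a level $n+k$ interval is either $0$ or $32^{\min\{k,H\}}$, and for $k=0$ it is always $1$. So $\psi$ is nondecreasing and fixes the multiples of $\ell$, and thus $\delta(\Psi(z),z)\le\ell$ for all $z$. We claim that each step $(z,z',t)=(z_i,z_{i+1},t_i)$ satisfies
\begin{equation}\label{eq:step}
32^{-H}\delta(\Psi(z),\Psi(z'))\lesssim s(z,t).
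\end{equation}

If $t>\ell$, then $\delta(\Psi(z),\Psi(z'))\le t+2\ell\le3t$. Moreover $n-2\le n(t)\le n$, so $h_{n(t)}(z)\le H$. Now \eqref{eq:step} follows from \eqref{eq:szi}.

If $t\le\ell$, then $|z-z'|=t$ and $n(t)=n+k$ for some $k\ge0$. An interval of length at most $t$ meets at most two level $n+k$ intervals, each of length less than $64t$. Hence
\begin{equation}\label{eq:Psi}
\delta(\Psi(z),\Psi(z'))\le|\Psi(z)-\Psi(z')|\le128\,t\cdot32^{\min\{k,H\}}.
\end{equation}
We may assume that $\Psi(z)\ne\Psi(z')$. Then $K$ meets the interval between a coordinate of $z$ and the same coordinate of $z'$. So there is a point $p$ with $|p-z|\le t$ that has a coordinate in $K$. By Lemma \ref{lemm:neighbors}, $h_n(p)\le H$. Since $p$ lies in outer squares at all levels $n+1,\dots,n+H$, we get $h_{n+k}(p)\le H-\min\{k,H\}$. By Lemma \ref{lemm:neighbors} again,
\[h_{n+k}(z)\le H-\min\{k,H\}+2.\]
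Together with \eqref{eq:szi} and \eqref{eq:Psi}, this proves \eqref{eq:step}.

Summing \eqref{eq:step} along the chain gives
\[\sum_{i<m}s(z_i,t_i)\gtrsim32^{-H}\delta(\Psi(x),\Psi(z_m))\ge32^{-H}(r-2\ell)\simeq s(x,r).\qedhere\]
\end{proof}

By Proposition \ref{prop:metric} and Lemma \ref{lemm:s}, for $x\in\R^2$, $y\in X$ and $r>0$ we have
\begin{align}
d(x,y)&\lesssim s(x,r)\quad\text{if }\delta(x,y)\le r\le R(x),\label{eq:upper}\\
d(x,y)&\gtrsim s(x,r)\quad\text{if }\delta(x,y)\ge r,\label{eq:lower}\\
d(x,\infty)&\simeq R(x)^{-4}.\label{eq:infty}
\end{align}
Since $s(x,r)\to0$ as $r\to0$, these estimates show that $d$ induces the topology of the one-point compactification of $\R^2$. Thus $X=(X,d)$ is a metric sphere.

\section{Geometric properties of the sphere}\label{sec:properties}

Theorem \ref{thm:main} follows from the four propositions of this section.

\subsection{Finite area and failure of quasisymmetric parametrization}

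\begin{prop}
The sphere $X$ has finite Hausdorff $2$-measure.
\end{prop}

\begin{proof}
By \eqref{eq:upper}, each level $n$ square $Q$ has $\diam_dQ\lesssim64^{-n}32^{-h_n(Q)}\le64^{-n}$. These squares cover $X\setminus\{\infty\}$, and Lemma \ref{lemm:U} gives
\[\sum_Q(\diam_dQ)^2\lesssim\int_{\R^2}32^{-2h_n}\,d\mathcal{L}^2\le A_0.\]
Now let $n\to\infty$.
\end{proof}

\begin{prop}
The sphere $X$ is not a quasisphere.
\end{prop}

\begin{proof}
Suppose that $f\colon X\to\mathbb{S}^2$ is quasisymmetric. In this proof, constants may depend on $f$. Let $g\colon\R^2\to\R^2$ be $f|_{\R^2}$ followed by stereographic projection from $f(\infty)$. If $0<\|y-x\|=\|z-x\|\le1$, then $d(x,y)\simeq d(x,z)$ by \eqref{eq:upper}, \eqref{eq:lower} and Lemma \ref{lemm:s}(1). As $f$ is quasisymmetric and stereographic projection is conformal, Theorem \ref{thm:qc} applies. So $g$ is quasisymmetric for the Euclidean metric.

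Let $a=(u,0)$ and $b=(0,u)$ with $u$ large. Then $\|g(a)-g(0)\|\simeq\|g(b)-g(0)\|$, and both sides tend to infinity with $u$. The chordal distance from $f(x)$ to $f(\infty)$ is $2(1+\|g(x)\|^2)^{-1/2}$, so $f(a)$ and $f(b)$ are at comparable distances from $f(\infty)$. Since $f^{-1}$ is quasisymmetric, $d(a,\infty)\simeq d(b,\infty)$. By \eqref{eq:infty} this says $u^{-2}\simeq u^{-4}$, which fails as $u\to\infty$.
\end{proof}

\subsection{Doubling and linear local connectedness}

We compare each ball of $X$ with a rectangle or the complement of a rectangle.

\begin{lemm}\label{lemm:balls}
There is $C\ge1$ such that for all $x\in X$ and $t>0$ we have $B_d(x,t/C)\subset D\subset B_d(x,Ct)$ for a set $D$ of one of the following forms:
\begin{enumerate}
\item[(a)] $D=B_\delta(x,r)$, where $x\in\R^2$, $r\le R(x)$ and $s(x,r)\simeq t$;
\item[(b)] $D=\{y\in X:R(y)\ge T\}$, where $T=t^{-1/4}$.
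\end{enumerate}
\end{lemm}

\begin{proof}
Let $T=t^{-1/4}$. If $R(x)<2T$, then $t\lesssim s(x,R(x))$. Let $r$ be the largest of the numbers $2^{-j}R(x)$, $j=0,1,\dots$, with $s(x,r)\le t$. Then $s(x,r)\simeq t$ by Lemma \ref{lemm:s}(1), and \eqref{eq:upper} and \eqref{eq:lower} give the inclusions for the set in (a).

If $R(x)\ge2T$, take $D$ as in (b). For $y\in D$, \eqref{eq:infty} gives $d(x,y)\le d(x,\infty)+d(\infty,y)\lesssim t$. For $y\notin D$ we have $\delta(x,y)\ge2T>R(y)$, so \eqref{eq:lower} gives $d(x,y)\gtrsim s(y,R(y))\gtrsim t$.
\end{proof}

\begin{prop}
The sphere $X$ is linearly locally connected and doubling.
\end{prop}

\begin{proof}
In Lemma \ref{lemm:balls}, each of $D$ and $X\setminus D$ is path connected or empty. Applying the lemma with $t=Cr$ and with $t=r/C$ gives linear local connectedness with $\lambda=C^2$.

For the doubling property, let $0<\varepsilon\le1/2$. It suffices to cover $D$ by sets of $d$-diameter $\lesssim\varepsilon^{1/6}t$ whose number is bounded in terms of $\varepsilon$, since for a small fixed $\varepsilon$ each of them lies in a ball of radius $t/(2C)$. We use that $\delta$ is doubling.

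In case (a), cover $D$ by boundedly many rectangles $B_\delta(y,\varepsilon r)$ with $y\in D$. Here $r\le2R(y)$, so by \eqref{eq:upper} and Lemma \ref{lemm:s} each has $d$-diameter $\lesssim s(y,\varepsilon r)\lesssim\varepsilon^{1/6}s(y,r)\simeq\varepsilon^{1/6}t$.

In case (b), the set $\{R\ge T/\varepsilon\}$ has $d$-diameter $\lesssim\varepsilon^4t$ by \eqref{eq:infty}. The rest of $D$ lies in $B_\delta(0,2T/\varepsilon)$, so it is covered by boundedly many rectangles $B_\delta(y,\varepsilon T)$ with $R(y)\ge T$. Each has $d$-diameter $\lesssim s(y,\varepsilon T)\lesssim\varepsilon^{1/6}s(y,R(y))\lesssim\varepsilon^{1/6}t$.
\end{proof}

\subsection{The Loewner property}

We first reduce modulus estimates in $X$ to Euclidean integrals over $U$. Below, $ds$ and $\mathcal{H}^2$ refer to the metric $d$.

\begin{lemm}\label{lemm:integrals}
Let $\rho\colon X\to[0,\infty]$ be a Borel function.
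\begin{enumerate}
\item We have $\int_U\rho^2\,d\mathcal{L}^2\lesssim\int_X\rho^2\,d\mathcal{H}^2$.
\item For almost every horizontal line and almost every vertical line, each segment $\sigma$ in the line is $d$-rectifiable and satisfies $\int_\sigma\rho\,ds\le2\int_{\sigma\cap U}\rho\,d\mathcal{L}^1$.
\end{enumerate}
\end{lemm}

\begin{proof}
If $h_n=0$ on a level $n$ square, then $q(x,y)=2|x-y|$ for distinct $x,y$ in that square. By Proposition \ref{prop:metric}, $\mathcal{H}^2\simeq\mathcal{L}^2$ there. Since $U$ is a countable disjoint union of such squares, (1) follows.

We have $d(x,y)\le q(x,y)\le2|x-y|$ on $\R^2$. So a segment parametrized by Euclidean arc length is a Lipschitz path in $X$ with metric speed at most $2$. At a point $x$ where $h_n(x)\to\infty$ the speed is zero, because \eqref{eq:upper} gives $d(x,y)\lesssim s(x,|x-y|)=o(|x-y|)$ as $y\to x$. By Lemma \ref{lemm:U} and Fubini's theorem, on almost every horizontal or vertical line this holds at almost every point outside $U$. As $\int_\sigma\rho\,ds$ is the integral of $\rho$ times the speed, (2) follows.
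\end{proof}

\begin{prop}
The sphere $X$ is Loewner, with $\varphi(t)=c(1+t)^{-12}$ for some $c>0$.
\end{prop}

\begin{proof}
Let $E,F$ be disjoint nondegenerate continua satisfying \eqref{eq:reldist}. Let $r$ be the minimum of $1$ and their diameters in the norm $|\cdot|$, where a continuum containing $\infty$ has infinite diameter. We first find points $x\in E\cap\R^2$ and $y\in F\cap\R^2$ and a set $Q$, either a closed square or all of $\R^2$, such that $Q$ contains the closed squares of side length $r$ centered at $x$ and $y$, and
\begin{equation}\label{eq:Q}
\mathcal{L}^2(Q\cap U)\lesssim(1+t)^{12}r^2.
\end{equation}

If $r=1$, then by Lemma \ref{lemm:U} we can take $Q=\R^2$ and any $x,y$. Otherwise we may assume that $E$ has $|\cdot|$-diameter $r<1$. Choose $x\in E$ and $y\in F$ with $d(x,y)=d(E,F)$, and put $u=\min\{\delta(x,y),1\}$. By \eqref{eq:lower} and \eqref{eq:upper},
\[s(x,u)\lesssim d(x,y)\le t\diam_dE\lesssim t\,s(x,r).\]
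If $u\ge r$, Lemma \ref{lemm:s}(1) now gives $u\lesssim t^6r$. So in all cases $u\lesssim(1+t)^6r$. If $u<1$, then $|x-y|=u$, and we let $Q$ be the square of side length $2u+r$ centered at $x$. If $u=1$, then $(1+t)^{12}r^2\gtrsim1$, so we can again take $Q=\R^2$ and replace $y$ by any point of $F\cap\R^2$. This establishes \eqref{eq:Q}.

Let $\rho$ be admissible for $\Gamma(E,F)$, and put $I=\int_{Q\cap U}\rho\,d\mathcal{L}^2$. By a \textit{chord} we mean a nonempty intersection of $Q$ with a horizontal or vertical line. Call a chord $\sigma$ \textit{good} if its line satisfies Lemma \ref{lemm:integrals}(2) and $\int_{\sigma\cap U}\rho\,d\mathcal{L}^1\le2I/r$. By Fubini's theorem, every band of parallel chords of width $r/2$ contains a good chord.

The continuum $E$ is not contained in the open square of side length $r$ centered at $x$. Hence it has a subcontinuum in the closed square that joins $x$ to the boundary. One coordinate projection of this subcontinuum contains an interval of length $r/2$, so some good chord meets $E$. Likewise, some good chord meets $F$. If these two chords are parallel, add a good chord perpendicular to them. The union of these at most three chords contains a path from $E$ to $F$ that uses at most one segment of each. By admissibility, the Cauchy--Schwarz inequality, \eqref{eq:Q} and Lemma \ref{lemm:integrals},
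\[1\le\frac{12I}{r}\le\frac{12}{r}\,\mathcal{L}^2(Q\cap U)^{1/2}\Bigl(\int_U\rho^2\,d\mathcal{L}^2\Bigr)^{1/2}\lesssim(1+t)^6\Bigl(\int_X\rho^2\,d\mathcal{H}^2\Bigr)^{1/2}.\]
Taking the infimum over $\rho$ gives $\Mod\Gamma(E,F)\gtrsim(1+t)^{-12}$. This proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK:02}
M.~Bonk and B.~Kleiner.
Quasisymmetric parametrizations of two-dimensional metric spheres.
\textit{Invent. Math.}, 150:127--183, 2002.

\bibitem{BK:02b}
M.~Bonk and B.~Kleiner.
Rigidity for quasi-M\"obius group actions.
\textit{J. Differential Geom.}, 61:81--106, 2002.

\bibitem{Car:13}
M.~Carrasco Piaggio.
On the conformal gauge of a compact metric space.
\textit{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 46:495--548, 2013.

\bibitem{HL:23}
H.~Hakobyan and W.~Li.
Quasisymmetric embeddings of slit Sierpi\'nski carpets.
\textit{Trans. Amer. Math. Soc.}, 376, 2023.

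\bibitem{Hei:01}
J.~Heinonen.
\textit{Lectures on analysis on metric spaces}.
Universitext. Springer, New York, 2001.

\bibitem{HK:98}
J.~Heinonen and P.~Koskela.
Quasiconformal maps in metric spaces with controlled geometry.
\textit{Acta Math.}, 181:1--61, 1998.

\bibitem{MW:13}
S.~Merenkov and K.~Wildrick.
Quasisymmetric Koebe uniformization.
\textit{Rev. Mat. Iberoam.}, 29:859--909, 2013.

\bibitem{Nta:25}
D.~Ntalampekos.
Characterization of quasispheres via smooth approximation.
arXiv:2502.10006, 2025.

\bibitem{Raj:17}
K.~Rajala.
Uniformization of two-dimensional metric surfaces.
\textit{Invent. Math.}, 207:1301--1375, 2017.

\bibitem{Rom:19}
M.~Romney.
Singular quasisymmetric mappings in higher dimensions.
\textit{Adv. Math.}, 351:479--494, 2019. arXiv:1803.02322.

\bibitem{Rom:26}
M.~Romney.
A doubling Loewner sphere that is not a quasisphere.
arXiv:2609.16388, 2026.

\bibitem{Tuk:81}
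P.~Tukia.
A quasiconformal group not isomorphic to a M\"obius group.
\textit{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 6:149--160, 1981.

\bibitem{Vai:71}
J.~V\"ais\"al\"a.
\textit{Lectures on $n$-dimensional quasiconformal mappings}.
Lecture Notes in Mathematics 229. Springer, Berlin, 1971.

\end{thebibliography}

\end{document}
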